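\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{The perturbation threshold of degenerate graphs of unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be an $n$-vertex $d$-degenerate graph, with no restriction on its degrees. We prove that for every graph $G$ with $\eps n^2$ edges, the threshold for $H\subseteq G\cup G(n,p)$ is at most $e^{C\sqrt{\log n}}$ times the threshold obtained when $G$ is replaced by $K_{\delta n,\delta n}$, where $\delta$ and $C$ depend only on $d$ and $\eps$. The latter threshold is governed by a first moment condition. The error factor cannot be replaced by $e^{(\log n)^c}$ for any $c<1/2$. For hosts of linear minimum degree we prove a similar theorem, in which the worst hosts are disjoint unions of complete bipartite graphs.

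As an application, for $d\ge2$ and $\frac1{k+1}<\beta<\frac1k$ we show that the perturbation threshold of $d$-degenerate graphs of maximum degree $n^\beta$, in hosts of small linear minimum degree, is $n^{-\kappa+o(1)}$ with $\kappa=\min\{\frac{1-\beta}{d-1},\frac{k}{(k+1)d}\}$. The corresponding problem for trees was solved by Joos and Kim. We also answer a question of Han, Im, Wang and Zhang on planar graphs.
\end{abstract}

\section{Introduction}

In the binomial random graph $G(n,p)$, each pair of $n$ given vertices is an edge with probability $p$, independently of the other pairs. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. By a theorem of Bollob\'as and Thomason \cite{BT}, an increasing property of $G(n,p)$ passes from unlikely to likely around the value of $p$ at which its probability is $1/2$, and we call this value its \emph{threshold}.

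For the property of containing a given graph $H$, the threshold is well understood. The theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP} locates it up to a logarithmic factor. As Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ} pointed out, it is enough to compare the number of copies of each graph in $H$ with its expected number in $G(n,p)$. This paper develops a counterpart of this description for randomly perturbed graphs.

\subsection{Randomly perturbed graphs}

A \emph{randomly perturbed graph} is the union of a deterministic $n$-vertex graph $G$, the \emph{host}, with a copy of $G(n,p)$ on the same vertices. The model is due to Bohman, Frieze and Martin \cite{BFM}. For an $n$-vertex graph $H$, let $p(G,H)$ be the least $p$ for which $G\cup G(n,p)$ contains a copy of $H$ with probability at least $1/2$. We consider two \emph{perturbation thresholds},
\begin{align*}
p_\eps(H)&=\max\{p(G,H): G\text{ has at least }\eps n^2\text{ edges}\},\\
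p^*_\alpha(H)&=\max\{p(G,H): G\text{ has minimum degree at least }\alpha n\}.
\end{align*}
The maximum is the source of the difficulty. The theorem of \cite{FKNP} applies to each host separately, but it does not say which hosts are the worst.

The threshold $p^*_\alpha$ has been studied for trees of bounded degree \cite{KKS}, tilings \cite{AKRT,BTW}, powers of Hamilton cycles \cite{BPSS,NP} and general graphs of bounded degree \cite{BMPP}. Recall that a graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. Han, Im, Wang and Zhang \cite{HIWZ} proved that $p_\eps(H)\le n^{-1/d-\eta}$ for $d$-degenerate graphs $H$ of maximum degree $\Delta$, where $d\ge2$ and $\eta=\eta(d,\Delta,\eps)>0$.

Much less is known when the degrees grow polynomially. The main result in this range is due to Joos and Kim \cite{JK}. For trees of maximum degree $\Delta$, where $n^{1/(k+1)}\le\Delta<\min\{n^{1/k},cn/\log n\}$, and for $\alpha<1/2$, they showed that the largest value of $p_\alpha^*$ has order
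\begin{equation}\label{eq:JK}
\max\{n^{-k/(k+1)},\,\Delta^{k+1}n^{-2}\}.
\end{equation}

Lower bounds in this area usually come from complete bipartite hosts. We show that, up to a change of density, such hosts account for the perturbation threshold of every degenerate graph.

Let $\inj(J,F)$ denote the number of embeddings of a graph $J$ into a graph $F$, and let $v_J$ and $e_J$ be the numbers of vertices and edges of $J$. A \emph{placement} of $H$ on an $n$-vertex graph $B$ is a bijection $f\colon V(H)\to V(B)$. Its \emph{residue} $H_f$ is the spanning subgraph of $H$ formed by the edges that $f$ does not send to edges of $B$. Define $q(B,H)$ to be the least $q\ge0$ for which some random placement $f$ satisfies
\begin{equation}\label{eq:q}
\E\,\inj(J,H_f)\le n^{v_J}q^{e_J}\qquad\text{for every graph }J.
\end{equation}
This is a first moment condition: on average, the residue should not contain more copies of any graph than $G(n,q)$ does. It is easy to see that $q(B,H)\le 2p(B,H)$ (Lemma~\ref{lem:compare}).

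Let $B_\delta$ be the $n$-vertex graph consisting of $K_{\lceil\delta n\rceil,\lceil\delta n\rceil}$ and isolated vertices. Our first main theorem makes no assumption on the degrees of $H$.

\begin{theorem}\label{thm:density}
For every integer $d\ge1$ and every $0<\eps<1/4$ there are $\delta,C>0$ such that, for large $n$, every $n$-vertex $d$-degenerate graph $H$ satisfies
\[
\tfrac12\,q(B_{\sqrt\eps},H)\le p_\eps(H)\le e^{C\sqrt{\log n}}\,q(B_\delta,H).
\]
\end{theorem}

If $H$ has at most $\delta n$ non-isolated vertices, then every residue on $B_{\sqrt\eps}$ is also a residue on $B_\delta$, so the two bounds agree up to a factor $n^{o(1)}$. For graphs of constant size, the perturbation threshold was found by Krivelevich, Sudakov and Tetali \cite{KST}.

Our second main theorem concerns minimum degree. A \emph{biclique factor} is a vertex-disjoint union of complete bipartite graphs. Let $q^*_\alpha(H)$ be the maximum of $q(B,H)$ over the $n$-vertex biclique factors $B$ of minimum degree at least $\alpha n$.

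\begin{theorem}\label{thm:mindeg}
For every integer $d\ge1$, every $0<\alpha<1/2$ and every $\gamma>0$ there is $\delta>0$ such that, for large $n$, every $n$-vertex $d$-degenerate graph $H$ with $\Delta(H)\le\delta n/\log n$ satisfies
\[
\tfrac12\,q^*_\alpha(H)\le p^*_\alpha(H)\le \Delta(H)^{\gamma}(\log n)^8\,q^*_\delta(H).
\]
\end{theorem}

In both theorems, a copy of $H$ appears w.h.p.\ once $p$ reaches the upper bound. A graph whose threshold in $G(n,p)$ is at most $n^{-c}$, where $0<c<1$, has degeneracy $O(1/c)$ and maximum degree $O(n^{1-c})$. So the two theorems cover all graphs whose ordinary threshold is polynomially small.

The two bounds involve different densities, and in general they determine the exponent of the threshold only in the limit of small host density. For the class of $d$-degenerate graphs of a given polynomial maximum degree, however, we obtain the exact exponent at every small fixed $\alpha$.

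\begin{theorem}\label{thm:class}
Let $d\ge2$ and $k\ge1$ be integers, let $\frac1{k+1}<\beta<\frac1k$, and let $0<\alpha\le\frac1{5d}$. The maximum of $p^*_\alpha(H)$ over all $n$-vertex $d$-degenerate graphs $H$ with $\Delta(H)\le n^\beta$ equals $n^{-\kappa+o(1)}$, where
\[
\kappa=\min\Big\{\frac{1-\beta}{d-1},\ \frac{k}{(k+1)d}\Big\}.
\]
\end{theorem}

Without a host, $K_{d,n^\beta}$ requires $p=\Omega(n^{-(1-\beta)/d})$. Since $\kappa>(1-\beta)/d$, the host saves a polynomial factor whenever $1/\beta$ is not an integer, and Theorem~\ref{thm:class} gives the exponent of this saving. The second term in $\kappa$ corresponds to the first term of \eqref{eq:JK}. The other term of \eqref{eq:JK} comes from a divisibility obstruction, which disappears for $d\ge2$ and is replaced by an obstruction coming from expansion.

One might expect the error in Theorems~\ref{thm:density} and~\ref{thm:mindeg} to be logarithmic, as it is in $G(n,p)$. This is false, and the power $1/2$ of $\log n$ in Theorem~\ref{thm:density} is best possible.

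\begin{theorem}\label{thm:sharp}
There is $c>0$ such that for every $0<\delta<1/2$ and all large $n$ there are an $n$-vertex $3$-degenerate graph $H$ with $\Delta(H)=O(\sqrt n)$ and an $n$-vertex graph $G$ of minimum degree at least $n/100$ for which
\[
q(B_\delta,H)\le\frac2n,\qquad q_\delta^*(H)\le\frac 2n,\qquad p(G,H)\ge\frac1n\exp\Big(c\sqrt{\frac{\log n}{\log\log n}}\Big).
\]
\end{theorem}

We also record a consequence for bounded degree. Its last sentence answers \cite[Problem 5.1]{HIWZ}.

\begin{corollary}\label{cor:planar}
For all integers $d,\Delta\ge2$ and every $\eps>0$ there is $\eta>0$ with the following property. Let $H$ be an $n$-vertex graph of maximum degree at most $\Delta$ in which every subgraph $J$ with $v_J\ge2$ has $e_J<d(v_J-1)$. If $G$ has $n$ vertices and at least $\eps n^2$ edges, then w.h.p.\ $G\cup G(n,n^{-1/d-\eta})$ contains $H$. In particular, this holds with $d=3$ for planar graphs of maximum degree at most $\Delta$.
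\end{corollary}

All our upper bounds come from one technical theorem. A random injection $\varphi$ is \emph{$q$-vertex-spread} if
\[
\PP[\varphi(x_1)=y_1,\dots,\varphi(x_k)=y_k]\le q^k
\]
for all $k$, all distinct $x_1,\dots,x_k$ and all $y_1,\dots,y_k$. This notion was introduced by Pham, Sah, Sawhney and Simkin \cite{PSSS}, and was applied to perturbed graphs in \cite{HIWZ,NP}.

\begin{theorem}\label{thm:spread}
For every integer $d\ge1$ and all $\eps,\alpha,\gamma>0$ there are $\delta,C>0$ such that the following hold for large $n$ and every $n$-vertex graph $G$.
\begin{itemize}
\item[(a)] If $G$ has at least $\eps n^2$ edges, then every $d$-degenerate spanning subgraph of $B_\delta$ has an $(e^{C\sqrt{\log n}}/n)$-vertex-spread random embedding into $G$.
\item[(b)] If $G$ has minimum degree at least $\alpha n$, then there is an $n$-vertex biclique factor $B$ of minimum degree at least $\delta n$ with the following property. For $1\le\Delta\le\delta n/\log n$, every $d$-degenerate spanning subgraph of $B$ of maximum degree at most $\Delta$ has a $(\Delta^\gamma(\log n)^3/n)$-vertex-spread random embedding into $G$.
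\end{itemize}
\end{theorem}

The existence of a single embedding in part (a) is Lee's theorem \cite{Lee}, which settled the bipartite case of the Burr--Erd\H{o}s conjecture. We borrow from \cite{Lee} the idea of controlling a random greedy embedding through moments of the reciprocal size of common neighborhoods. We also use two-sided dependent random choice, which goes back to Kostochka and Sudakov \cite{KS} and Fox and Sudakov \cite{FS}. Bounded moments still allow a few very small common neighborhoods, and these would destroy spreadness. To exclude them, we embed the vertices of large degree first, in a second and much smaller structure, together with any vertices that they put in danger. For part (b) we run the same greedy process with several independent dependent random choices, and finish with a perfect matching.

Section~\ref{sec:pre} collects notation and tools. Theorem~\ref{thm:spread} is proved in Section~\ref{sec:spread}, and the remaining results in Section~\ref{sec:appl}. Section~\ref{sec:end} contains two open problems.

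\section{Notation and Preliminaries}\label{sec:pre}

\subsection{Basic notation}

Logarithms are natural and $n$ is always large. We write $a\ll b$ to mean that $a$ is sufficiently small in terms of $b$, and $x=y\pm z$ for $|x-y|\le z$.

Tuples of vertices may be empty and may have repeated entries. We write $|Q|$ for the length of $Q$, $QQ'$ for a concatenation, and $Q\subseteq A$ if all entries of $Q$ lie in $A$. The common neighborhood of $Q$ in $G$ is $N(Q)$, with $N(\emptyset)=V(G)$. Two tuples $Q,Q'$ are \emph{joined} if $Q'\subseteq N(Q)$. Two applications of Jensen's inequality give the following well-known fact.

\begin{lemma}\label{lem:kst}
An $n$-vertex graph with at least $\rho n^2$ ordered pairs of adjacent vertices has at least $\rho^{t^2}n^{2t}$ ordered pairs of joined $t$-tuples.
\end{lemma}

Let $F$ be $d$-degenerate and let $X\subseteq V(F)$. The \emph{closure} $\cl(X)$ is obtained from $X$ by repeatedly adding a vertex with more than $2d$ neighbors in the current set. It is the least superset of $X$ in which every outside vertex has at most $2d$ neighbors. If $h$ vertices are added, then $\cl(X)$ spans at least $2dh$ and at most $d(|X|+h)$ edges. Hence
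\begin{equation}\label{eq:closure}
|\cl(X)|\le2|X|.
\end{equation}

A bipartite graph with classes $V_0,V_1$ is \emph{$(\eps,\rho)$-super-regular} if all $Z_0\subseteq V_0$ and $Z_1\subseteq V_1$ with $|Z_i|\ge\eps|V_i|$ span $(\rho\pm\eps)|Z_0||Z_1|$ edges, and every vertex of $V_i$ has degree $(\rho\pm\eps)|V_{1-i}|$. We need a partition lemma of Krivelevich, Kwan and Sudakov \cite{KKS}, in the form given in \cite[Lemma 3.10]{JK}.

\begin{lemma}\label{lem:partition}
For every $\alpha>0$ there is $\rho>0$ such that for every small $\eps>0$ there is $K$ with the following property. Every large $n$-vertex graph of minimum degree at least $\alpha n$ has a spanning subgraph which is a vertex-disjoint union of at most $K$ bipartite graphs, each $(\eps,\rho)$-super-regular. The sizes of any two of their classes differ by a factor of at most $1/\rho$.
\end{lemma}

\subsection{Spreadness}

A random set $Z$ of edges of $K_n$ is \emph{$q$-spread} if $\PP[S\subseteq Z]\le q^{|S|}$ for every edge set $S$.

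\begin{proposition}[{\cite[Theorem 1.6]{FKNP}}]\label{prop:FKNP}
There is an absolute constant $K_0$ such that if $Z$ is $q$-spread and $p\ge K_0q\log n$, then w.h.p.\ $G(n,p)$ contains a set in the support of $Z$.
\end{proposition}

The next lemma passes from vertex-spreadness to thresholds. For graphs of bounded degree such a passage appears in \cite{KMP}.

\begin{lemma}\label{lem:compare}
Let $B,G,H$ be $n$-vertex graphs.
\begin{itemize}
\item[(i)] We have $q(B,H)\le2p(B,H)$.
\item[(ii)] Let $\Lambda\ge1$. Suppose that for every placement $f$ of $H$ on $B$, the graph $H-E(H_f)$ has a $(\Lambda/n)$-vertex-spread random embedding into $G$. If $p\ge K_0\Lambda^2q(B,H)\log n$, then w.h.p.\ $G\cup G(n,p)$ contains $H$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $p=p(B,H)$. Condition on the event that $B\cup G(n,p)$ contains $H$, and let $f$ be an embedding that witnesses this. Then $f$ embeds $H_f$ into $G(n,p)$. The event has probability at least $1/2$, so $\E\inj(J,H_f)\le2n^{v_J}p^{e_J}\le n^{v_J}(2p)^{e_J}$ whenever $e_J\ge1$. For $e_J=0$, condition \eqref{eq:q} is trivial.

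For (ii), let $q=q(B,H)$ and choose $f$ as in \eqref{eq:q}. Given $f$, choose a $(\Lambda/n)$-vertex-spread embedding $\varphi$ of $H-E(H_f)$ into $G$. Let $S$ be a set of pairs of vertices of $G$, and let $J$ be the graph without isolated vertices that it forms. If $S\subseteq\varphi(E(H_f))$, then $\varphi^{-1}$ embeds $J$ into $H_f$. This has probability at most
\[
\E\inj(J,H_f)\cdot(\Lambda/n)^{v_J}\le\Lambda^{v_J}q^{e_J}\le(\Lambda^2q)^{|S|}.
\]
By Proposition~\ref{prop:FKNP}, w.h.p.\ $G(n,p)$ contains $\varphi(E(H_f))$ for some outcome $(f,\varphi)$. The other edges of $\varphi(H)$ lie in $G$.
\end{proof}

We verify vertex-spreadness as follows. Suppose that a random procedure embeds vertices one at a time, that the next vertex is determined by the past, and that each possible image has conditional probability at most $q$. By successive conditioning, $k$ given vertices receive $k$ given images with probability at most $q^k$. If the procedure succeeds with probability at least $1/2$, then its output, conditioned on success, is $2q$-vertex-spread. We also use that a uniformly random bijection between two $m$-sets is $(e/m)$-vertex-spread.

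\section{Proof of Theorem~\ref{thm:spread}}\label{sec:spread}

The proof has three steps.

\medskip\noindent\textbf{Step 1.} We describe and analyze a random greedy process which extends a partial embedding of a degenerate bipartite graph (Lemma~\ref{lem:process}).

\medskip\noindent\textbf{Step 2.} We embed the vertices of large degree so that the process can take over (Lemma~\ref{lem:top} provides the room for them). This proves part (a).

\medskip\noindent\textbf{Step 3.} We run the process in a super-regular pair and show that the vertices which it leaves out can be added by a spread perfect matching. This proves part (b).

\subsection{The greedy process}\label{sec:process}

Let $G$ be a graph on an $n$-set $V$, and fix integers $d\ge1$ and $s\ge2^{d+5}$. A \emph{seed} is a pair $(a_0,a_1)$ of joined $s$-tuples. Given a seed, put $A_i=N(a_{1-i})$ for $i\in\{0,1\}$. For a tuple $Q$ with $|Q|\le3d$, define
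\[
w_i(Q)=\begin{cases}\dfrac{n}{|N(Q)\cap A_i|}&\text{if }Q\subseteq A_{1-i},\\[2mm] 0&\text{otherwise,}\end{cases}
\qquad\qquad
\Phi_i(Q)=\sum_{j=0}^{3d-|Q|}\frac1{n^{j}}\sum_{Q'\in V^j}w_i(QQ')^s.
\]
If $Q\subseteq A_{1-i}$, then $a_i\subseteq N(Q)\cap A_i$, so the denominator is positive. The definition gives
\begin{equation}\label{eq:super}
w_i(Q)^s\le\Phi_i(Q),\qquad\text{and}\qquad\frac1n\sum_{v\in V}\Phi_i(Qv)\le\Phi_i(Q)\quad\text{if }|Q|<3d.
\end{equation}

\begin{lemma}\label{lem:drc}
If the seed is chosen uniformly from a set of at least $cn^{2s}$ seeds, then $\E\,\Phi_i(Q)\le4d/c$ for each $i$ and each fixed $Q$.
\end{lemma}

\begin{proof}
Fix a tuple $R$ with $|R|\le 3d$, and fix $a_{1-i}$, which determines $A_i$. If $w_i(R)\ne0$, then $a_i\subseteq N(R)\cap A_i$. So the sum of $w_i(R)^s$ over all possible $a_i$ is at most $n^s$. Summing over $a_{1-i}$ gives $\E\,w_i(R)^s\le1/c$. Finally, $\Phi_i(Q)$ is a sum of at most $3d+1$ averages of such terms.
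\end{proof}

Fix a partition $V=P_1\cup P_2\cup\cdots$ such that
\begin{equation}\label{eq:pools}
|N(R)\cap P_l|=2^{-l}|N(R)|\pm n^{2/3}\qquad\text{for all }l\le n\text{ and all }R\text{ with }|R|\le s+3d+1.
\end{equation}
By Hoeffding's inequality, we obtain one by putting each vertex into $P_l$ with probability $2^{-l}$, independently.

Let $F$ be a bipartite graph with at most $n$ vertices, ordered so that every vertex has at most $d$ earlier neighbors. Let $i(x)\in\{0,1\}$ be the side of a vertex $x$. Fix a set $Y\subseteq V(F)$ of vertices without later neighbors, and numbers $W\in[1,\infty]$ and $\Gamma\in[\log n,n^2]$.

A \emph{start} consists of a set $U\subseteq V(F)$, an embedding $\varphi$ of $F[U]$ into $G$, and a seed for each vertex of $F$, where adjacent vertices have the same seed. The map $\varphi$ will grow with time. For a vertex $x$ which is not yet embedded, let $Q_x$ list the images of its embedded neighbors, in the order in which they were embedded. Using the seed of $x$, we write
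\[
L_x=N(Q_x)\cap A_{i(x)},\qquad w_x=w_{i(x)}(Q_x),\qquad\Phi_x=\Phi_{i(x)}(Q_x).
\]
The start is \emph{admissible} if
\begin{itemize}
\item $|U|\le n\Gamma^{-1/3}$, and $\varphi(x)\in A_{i(x)}$ for every $x\in U$;
\item every $x\notin U$ has degree at most $\Gamma^{1/2}$, has at most $2d$ neighbors in $U$, and satisfies $\Phi_x\le\Gamma$.
\end{itemize}

\medskip\noindent\textbf{The process.} If the start is not admissible, abort. Otherwise give each vertex $x$ a turn, following the order of $F$.
\begin{enumerate}
\item If $x\in U$, do nothing. If $x\in Y\setminus U$ and $w_x\le W$, do nothing and call $x$ \emph{skipped}.
\item In all other cases, let $l\ge1$ satisfy $2^{l-1}\le w_x<2^l$. If the process has already placed at least $4^{-l}n/2$ vertices in $P_l$, abort.
\item If it has not, choose $\varphi(x)$ uniformly among the unused $v\in L_x\cap P_l$ such that $\Phi_{i(z)}(Q_zv)\le\Gamma\Phi_z$ for every unembedded neighbor $z$ of $x$.
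\end{enumerate}

When $x$ is embedded, all its unembedded neighbors come later in the order. So every unembedded vertex $z$ has $|Q_z|\le3d$, $Q_z\subseteq A_{1-i(z)}$ and $\Phi_z\le\Gamma^{d+1}$ at all times. By \eqref{eq:super},
\begin{equation}\label{eq:wmax}
1\le w_z\le\Gamma^{(d+1)/s}\le\Gamma^{1/32}.
\end{equation}
Consider rule 3. By \eqref{eq:pools} we have $|L_x\cap P_l|\ge4^{-l}n-n^{2/3}$. By \eqref{eq:super} and Markov's inequality, each neighbor $z$ excludes at most $n/\Gamma$ vertices, so at most $n\Gamma^{-1/2}$ are excluded in total. At most $4^{-l}n/2+n\Gamma^{-1/3}$ vertices of $P_l$ are used. Since $4^l\le4\Gamma^{1/16}\le4n^{1/8}$, at least $4^{-l-1}n$ choices remain. Therefore
\begin{equation}\label{eq:step}
\PP[\varphi(x)=v\mid\text{the past}]\le16w_x^2/n\qquad\text{for every }v\in V.
\end{equation}

Let $\omega_x$ be the value of $w_x$ at the turn of $x$. Put $\omega_x=0$ if $x\in U$ or if the process aborts before that turn.

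\begin{lemma}\label{lem:process}
Let $M\ge2^{10}$. Suppose that the start is random, and that initially
\[
\E\big[\Phi_x\cdot\one\{\text{the start is admissible and }x\notin U\}\big]\le M\qquad\text{for all }x\in V(F).
\]
Then $\E\,\omega_x^4\le M$ for all $x$. Moreover, the probability that the start is admissible and the process aborts is at most $43M\big(|V(F)\setminus Y|/n+W^{-2}\big)$.
\end{lemma}

\begin{proof}
Consider a vertex $z$ at any time up to its turn, and let $j\le d$ be the number of its earlier neighbors whose turn has passed. Put $\Psi_z=\Phi_z^{1/2^j}$ if $z\notin U$ and the process has not aborted, and $\Psi_z=0$ otherwise. Since $s\ge2^{d+2}$, inequalities \eqref{eq:super} and \eqref{eq:wmax} give $\omega_z^4\le\Psi_z$ at the turn of $z$. We show by induction on time that $\E\Psi_z\le M$ for all $z$.

This holds initially. The value of $\Psi_z$ can increase only at the turn of an earlier neighbor $x$. If $x$ is embedded at this turn, then by \eqref{eq:super} and \eqref{eq:step} the new $\Phi_z$ has conditional expectation at most $16\omega_x^2\Phi_z$. The exponent $1/2^j$ is halved, so by Jensen's inequality the new $\Psi_z$ has conditional expectation at most $4\omega_x\Psi_z^{1/2}$. If $x$ is not embedded at this turn, the new $\Psi_z$ is at most $\Psi_z^{1/2}$. By induction $\E\,\omega_x^2\le M^{1/2}$. So the Cauchy--Schwarz inequality bounds the new expectation by
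\[
4\,(1+\E\,\omega_x^2)^{1/2}(\E\Psi_z)^{1/2}\le4\sqrt2\,M^{3/4}\le M.
\]
This proves the first assertion.

A vertex $x$ is placed in $P_l$ only if $\omega_x\ge2^{l-1}$, which has probability at most $16^{1-l}M$. For $x\in Y$ it is also necessary that $2^l>W$. By Markov's inequality, the process aborts because of $P_l$ with probability at most
\[
32M\cdot4^{-l}\big(|V(F)\setminus Y|/n+\one\{2^l>W\}\big).
\]
Summing over $l\ge1$ gives the second assertion.
\end{proof}

\subsection{Proof of part (a)}

Let $s=2^{d+5}$ and $t=\lceil\sqrt{\log n}\rceil$. The next lemma gives a seed together with two small sets, in which no tuple at all has a very small common neighborhood.

\begin{lemma}\label{lem:top}
There are $c,C_0>0$, depending only on $d$ and $\eps$, such that every $n$-vertex graph $G$ with at least $\eps n^2$ edges has a seed and sets $T_0,T_1\subseteq V$ satisfying the following for $i\in\{0,1\}$ and $0\le j\le3d$.
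\begin{itemize}
\item[(T1)] The average of $\Phi_i(Q)$ over $Q\in T_{1-i}^{\,j}$ is at most $C_0$.
\item[(T2)] Every $Q\in T_{1-i}^{\,j}$ has $|N(Q)\cap A_i\cap T_i|\ge2e^{-C_0t}n$.
\item[(T3)] For $0<\theta<1$, at most $4^t\theta^{ct/2}n^j$ tuples $Q\in T_{1-i}^{\,j}$ have $|N(Q)\cap A_i\cap T_i|<\theta|T_i|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c=\frac12\eps^{(s+1)^2}$. Call an edge $uv$ \emph{rich} if at least $cn^{2s}$ seeds have $u\in A_0$ and $v\in A_1$. This condition is symmetric in $u$ and $v$. By Lemma~\ref{lem:kst} there are at least $2cn^{2s+2}$ ordered pairs of joined $(s+1)$-tuples, so at least $cn^2$ ordered pairs form rich edges.

Choose uniformly a pair $(b_0,b_1)$ of $t$-tuples which are joined in the graph of rich edges. There are at least $c^{t^2}n^{2t}$ such pairs. Let $T_i$ be the common neighborhood of $b_{1-i}$ in the graph of rich edges. Given $b_{1-i}$, the tuple $b_i$ is uniform in $T_i^{\,t}$. At most $n^t(c^tn/2)^t$ pairs have $|T_i|<c^tn/2$, so this event has probability at most $2^{-t}$.

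Let $m=\lceil ct/2\rceil$. For a tuple $R$, put
\[
g_i(R)=\Big(\frac{|T_i|}{|N(R)\cap T_i|}\Big)^m
\]
if at least $m$ entries of $b_i$ lie in $N(R)$, and $g_i(R)=0$ otherwise. Conditioning on $b_{1-i}$ and taking a union bound over the positions of these entries, we get $\E\,g_i(R)\le\binom tm\le2^t$. By Markov's inequality we can fix $(b_0,b_1)$ such that, for both $i$ and all $j\le s+3d$, we have $|T_i|\ge c^tn/2$ and the average of $g_i$ over $V^j$ is at most $3^t$.

Let $\mathcal S$ be the set of seeds for which, for both $i$, at least $m$ entries of $b_i$ lie in $A_i$. For each $h\le t$, the $h$-th entries of $b_0$ and $b_1$ form a rich edge. Counting the pairs of an index $h$ and a seed witnessing this gives $t|\mathcal S|+(m-1)n^{2s}\ge ctn^{2s}$. So $|\mathcal S|\ge cn^{2s}/2$.

Choose the seed uniformly from $\mathcal S$. If $Q\subseteq T_{1-i}$, then $b_i\subseteq N(Q)$, and so the set $N(Qa_{1-i})=N(Q)\cap A_i$ contains at least $m$ entries of $b_i$. Hence
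\begin{equation}\label{eq:moment}
\sum_{Q\in T_{1-i}^{\,j}}\Big(\frac{|T_i|}{|N(Q)\cap A_i\cap T_i|}\Big)^m\le\sum_{Q\in V^j}g_i(Qa_{1-i}).
\end{equation}
The right side has expectation at most $(2/c)3^tn^j$. So w.h.p.\ it is at most $4^tn^j$ for both $i$ and all $j\le3d$, and then (T3) holds. In this case each ratio on the left of \eqref{eq:moment} is at most $(4^tn^{3d})^{1/m}=e^{O(t)}$, because $\log n\le t^2$. This gives (T2) for large $C_0$. Finally, by Lemma~\ref{lem:drc} and Markov's inequality, (T1) holds with probability at least $1/2$ if $C_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}(a)]
Let $F$ be obtained from the given subgraph of $B_\delta$ by deleting its isolated vertices. Then $v_F\le3\delta n$. It suffices to embed $F$, since the deleted vertices can be added at the end by a uniformly random bijection. Fix an order of $F$ witnessing its degeneracy. Apply Lemma~\ref{lem:top}, give the resulting seed to every vertex of $F$, and put $\Gamma=e^{10dC_0t}$.

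\medskip\noindent\textbf{Constructing the start.} We work in rounds and keep a growing set $X$ of \emph{marked} vertices. Initially $X$ consists of the vertices of degree greater than $\Gamma^{1/2}$. A round runs as follows.
\begin{itemize}
\item If $|\cl(X)|>n\Gamma^{-1/3}$, give up and count the start as inadmissible.
\item Otherwise embed the unembedded vertices of $\cl(X)$ in the order of $F$. Each such $x$ goes to a uniformly random unused vertex of $L_x\cap T_{i(x)}$.
\item Mark all unembedded vertices $z$ with $\Phi_z>\Gamma$. If there are none, stop and put $U=\cl(X)$.
\end{itemize}
If we stop without giving up, the start is admissible.

When $x$ is embedded, it has at most $2d$ embedded neighbors from earlier rounds and at most $d$ from the current round. So (T2) applies to $Q_x$. As $e^{-C_0t}\ge\Gamma^{-1/3}$, at most half of $L_x\cap T_{i(x)}$ is used. Each image of $x$ therefore has conditional probability at most
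\begin{equation}\label{eq:topstep}
\frac{2}{|L_x\cap T_{i(x)}|}\le\frac{e^{C_0t}}{n}.
\end{equation}
Apply this at the successive times at which a neighbor of a vertex $z$ is embedded. For every tuple $Q$ with $|Q|\le3d$, we obtain
\begin{equation}\label{eq:ever}
\PP[Q_z=Q\text{ at some time during the rounds}]\le\Gamma^{0.3}n^{-|Q|}.
\end{equation}

By \eqref{eq:super} and (T1), the average of $\Phi_i$ over $V^j$ is at most $\Phi_i(\emptyset)\le C_0$. Together with \eqref{eq:ever}, this shows that a given vertex is marked in some round with probability $O(\Gamma^{-0.7})$. At most $2dn\Gamma^{-1/2}$ vertices are marked initially. So the final set $X$ has expected size $O(n\Gamma^{-1/2})$. By \eqref{eq:closure} and Markov's inequality, we give up with probability $o(1)$.

\medskip\noindent\textbf{Verifying the assumption of Lemma~\ref{lem:process}.} Choose a constant $\theta>0$ so small that $4^t\theta^{ct/2}\le\Gamma^{-2}$. Call a vertex $x$ \emph{skew} if it is embedded during the rounds at a time when $|L_x\cap T_{i(x)}|<\theta|T_{i(x)}|$. By (T3) and \eqref{eq:ever}, a given vertex is skew with probability $O(\Gamma^{-1.7})$.

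Fix a vertex $z$ and let $i=i(z)$. We may assume that $z$ has degree at most $\Gamma^{1/2}$, since otherwise $z\in U$ in every admissible start. Then $z$ has a skew neighbor with probability $O(\Gamma^{-1.2})$. In an admissible start with $z\notin U$ we have $\Phi_z\le\Gamma$, so this event contributes $o(1)$ to the expectation in Lemma~\ref{lem:process}. Now let $Q\in T_{1-i}^{\,j}$ with $j\le2d$. By the first bound in \eqref{eq:topstep}, the probability that $z$ has no skew neighbor and ends the rounds with $Q_z=Q$ is at most $(2/(\theta|T_{1-i}|))^j$. By (T1), these outcomes contribute at most $(2d+1)(2/\theta)^{2d}C_0$ in total. Thus Lemma~\ref{lem:process} applies with a constant $M=M(d,\eps)$.

\medskip\noindent\textbf{Completing the embedding.} Run the process with $Y=\emptyset$ and $W=\infty$. If $\delta\le1/(600M)$, it embeds all of $F$ with probability at least $1/2$. By \eqref{eq:wmax}, \eqref{eq:step} and \eqref{eq:topstep}, every image in the whole construction has conditional probability at most $\Gamma/n$. Conditioned on success, $\varphi$ is $(2\Gamma/n)$-vertex-spread.
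\end{proof}

\subsection{Proof of part (b)}

We may assume that $\gamma\le1$. Let $\rho$ be given by Lemma~\ref{lem:partition}. Choose $s\ge2^{2d+5}$ with $4(2d+1)/s\le\gamma$, and put $\theta=\rho^{s+2d}/2$. In this subsection $\eps$ denotes a regularity parameter, $m$ is an integer, and
\[
\delta'\ll\eps,\,1/m\ll\xi\ll1/W\ll\rho,\,1/s.
\]
Constants hidden in $O(\cdot)$ depend only on $d$, $\rho$ and $s$.

Lemma~\ref{lem:partition} splits the host into boundedly many super-regular pairs of linear size. We construct a biclique factor for each pair and embed into the pairs independently. So from now on $G$ is one $(\eps,\rho)$-super-regular pair, with classes $V_0,V_1$ and $n=|V_0|+|V_1|$ vertices. Here $|V_i|\ge\rho n/2$, and all degrees are at least $\rho^2n/4$. We find an $n$-vertex biclique factor $B$ of minimum degree at least $\xi n/m$ which has the required property for $\Delta\le\delta'n/\log n$, with spreadness $2\Delta^\gamma(\log n)^2/n$. This proves part (b) with a sufficiently small $\delta$, as the extra logarithm there absorbs the change in $n$.

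\medskip\noindent\textbf{The graph $B$.} For each $i\in\{0,1\}$, take $m$ complete bipartite graphs, each with a \emph{small} class of size $\lceil\xi n/m\rceil$ on side $1-i$ and a \emph{large} class on side $i$. Choose the large classes on side $i$ as equal as possible, so that side $i$ has $|V_i|$ vertices in total. Each component of $B$ has at most $2n/m$ vertices.

\medskip\noindent\textbf{Running the process.} Let $F$ be a $d$-degenerate spanning subgraph of $B$ of maximum degree at most $\Delta$. Let $Y$ be the set of vertices in large classes whose degree in $F$ is at most $2d$. This set is independent. All other vertices lie in the closure of the union of the small classes, so $|V(F)\setminus Y|\le5\xi n$ by \eqref{eq:closure}. Order $V(F)\setminus Y$ according to its degeneracy and put $Y$ at the end. Every vertex has at most $2d$ earlier neighbors, and we use Section~\ref{sec:process} with $2d$ in place of $d$.

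By Lemma~\ref{lem:kst} there are at least $cn^{2s}$ seeds with $a_0\subseteq V_0$ and $a_1\subseteq V_1$, where $c=c(\rho,s)>0$. For each component of $B$, choose one of them uniformly and independently, and give it to all vertices of the component. Then $L_x\subseteq V_{i(x)}$ for all $x$. Run the process with $U=\emptyset$ and $\Gamma=(\Delta\log n)^2$.

By Lemma~\ref{lem:drc}, the assumption of Lemma~\ref{lem:process} holds with $M=O(1)$. There are at most $4m$ different initial values $\Phi_x$, so w.h.p.\ the start is admissible. The expected number of vertices of $Y$ that the process embeds is at most $Mn/W^4$. Hence the following holds with probability at least $0.9$.
\begin{itemize}
\item[(E1)] The process does not abort, and it embeds at most $n/(2W)$ vertices.
\end{itemize}
From now on, $Q_x$ and $L_x$ denote their values at the turn of $x$. Give each vertex $x$ the weight $\mu(x)=1+\deg_F(x)$.

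\begin{claim}\label{cl:regular}
With probability at least $0.9$, either the process aborts or the following holds.
\begin{itemize}
\item[\rm(E2)] For each $i$ and each $Z\subseteq V_i$ with $|Z|\ge\xi n$, the vertices $x$ on side $i$ with $|L_x\cap Z|<\theta|Z|$ have total weight at most $\xi n$.
\end{itemize}
\end{claim}

\begin{proof}
Fix $i$. For $x$ on side $i$ we have $L_x=N(R_x)$, where $R_x=a_{1-i}Q_x$ is formed with the seed of $x$. The length $r_x$ of $R_x$ is not random, and $r_x\le s+2d$. Define a function on $V_i$ by $h_x=\rho^{-r_x}\one_{L_x}-1$, and put $h_x=0$ if the process aborts before the turn of $x$. We use the inner product $\langle h,h'\rangle=|V_i|^{-1}\sum_{v\in V_i}h(v)h'(v)$.

For $r\le2s+4d$, call $R\in V_{1-i}^{\,r}$ \emph{typical} if $|N(R)|=(\rho\pm\eps)^r|V_i|$. Applying regularity to one entry at a time shows that all but $2r\eps n^r$ of these tuples are typical. If $R_x$, $R_z$ and $R_xR_z$ are typical, then $|\langle h_x,h_z\rangle|=O(\eps)$. In every case $|\langle h_x,h_z\rangle|=O(1)$.

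Let $x$ and $z$ lie on side $i$ in different components of $B$. They have independent seeds and no common neighbor. By Lemma~\ref{lem:process}, the event that one of their at most $4d$ earlier neighbors $u$ has $\omega_u>\eps^{-1/(16d)}$ has probability $O(\eps^{1/(4d)})$. By \eqref{eq:step}, the probability that this event fails and $R_xR_z$ takes a given value is at most
\[
c^{-2}\big(16\eps^{-1/(8d)}\big)^{4d}n^{-r_x-r_z}=O(\eps^{-1/2})\,n^{-r_x-r_z}.
\]
Only $O(\eps)n^{r_x+r_z}$ values make one of the three tuples atypical. It follows that $\E|\langle h_x,h_z\rangle|=O(\eps^{1/(4d)})$.

By degeneracy the total weight is $O(n)$, and each component of $B$ has weight $O(n/m)$. Summing over all $x,z$ on side $i$ gives
\[
\E\sum_{x,z}\mu(x)\mu(z)|\langle h_x,h_z\rangle|=O\big(\eps^{1/(4d)}+1/m\big)n^2.
\]
So with probability at least $0.95$ the sum is at most $\xi^4n^2/4$. Assume this, and assume that the process does not abort. Given $Z$, let $X$ be the set of vertices described in (E2). Each $x\in X$ has $\langle h_x,\one_Z\rangle\le-|Z|/(2|V_i|)\le-\xi/2$. By the Cauchy--Schwarz inequality,
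\[
\frac\xi2\sum_{x\in X}\mu(x)\le\Big\|\sum_{x\in X}\mu(x)h_x\Big\|\le\frac{\xi^2n}2 .
\]
A union bound over $i$ completes the proof.
\end{proof}

Let $Y_i$ be the part of $Y$ on side $i$, so that $|Y_i|\ge\rho n/4$.

\begin{claim}\label{cl:cover}
W.h.p., if {\rm(E1)} and {\rm(E2)} hold, then so does the following.
\begin{itemize}
\item[\rm(E3)] For each $i$ and each $y\in V_i$, at least $n/W$ vertices $x\in Y_i$ have $y\in N(Q_x)$.
\end{itemize}
\end{claim}

\begin{proof}
Fix $y\in V_i$. Call a vertex $u\notin Y$ on side $1-i$ \emph{friendly} if the process embeds it and $|L_u\cap N(y)|\ge\theta|N(y)|$. This is decided before $\varphi(u)$ is chosen. A friendly vertex has $w_u\le4/(\theta\rho^2)$, so it is placed in a set $P_l$ with $l=O(1)$. At its turn at most $5\xi n+o(n)$ vertices are used or excluded by rule 3. By \eqref{eq:pools},
\[
\pi_u:=\PP[\varphi(u)\in N(y)\mid\text{the past}]\ge\frac{2^{-l}\theta\rho^2n/4-6\xi n}{2^{-l}n+n^{2/3}}\ge\theta',\qquad\text{where }\theta'=\frac{\theta\rho^2}8 .
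\]
Put $\zeta_u=\one\{\varphi(u)\in N(y)\}/\pi_u$ if $u$ is friendly, and $\zeta_u=1$ otherwise. Consider
\[
S=\sum_{x\in Y_i}\ \prod_{u:\,ux\in E(F)}\zeta_u .
\]
Reveal the $\zeta_u$ in the order of the process, treating the unrevealed ones as $1$. This gives a martingale which starts at $|Y_i|$ and ends at $S$. Its increment at $u$ is at most $\deg_F(u)(\theta')^{-2d}$ in absolute value. Moreover $\sum_u\deg_F(u)^2\le2dn\Delta\le2d\delta'n^2/\log n$. By Azuma's inequality, $S\ge\rho n/8$ with probability at least $1-n^{-2}$.

In that case at least $(\theta')^{2d}\rho n/8$ terms of $S$ are nonzero. By (E1), and by (E2) with $Z=N(y)$, at most $\xi n$ vertices of $Y_i$ have a neighbor that is not friendly. So at least $n/W$ vertices $x\in Y_i$ have a nonzero term and only friendly neighbors, and for these $y\in N(Q_x)$. Take a union bound over $y$.
\end{proof}

\noindent\textbf{The final matching.} Suppose that (E1)--(E3) hold, and fix $i$. The number $n_i$ of skipped vertices on side $i$ equals the number of unused vertices of $V_i$. Form a bipartite graph on these two sets by joining $x$ to $y$ if $y\in N(Q_x)$. A skipped vertex has $|L_x|\ge n/W$, so by (E1) and (E3) this graph has minimum degree at least $n/(2W)$.

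Let $X$ and $Z$ be subsets of its two classes with $|X|+|Z|=n_i+1$, and let $j=\min\{|X|,|Z|\}\ge1$. We claim that they span at least $\theta\xi^2jn$ edges. If $j\ge2\xi n$, this follows from (E2). If $j<2\xi n$, then the larger set misses only $j-1$ vertices of its class, and the claim follows from the minimum degree.

Now keep each edge independently with probability $(\log n)^2/n$; a similar sparsification is used in \cite{PSSS}. The probability that some such pair $X,Z$ retains no edge is at most
\[
\sum_{j\ge1}2n^{2j}\exp\big(-\theta\xi^2j(\log n)^2\big)=o(1).
\]
By Hall's theorem, the retained edges w.h.p.\ contain a perfect matching. Such matchings for $i=0,1$ extend $\varphi$ to an embedding of $F$, because $Y$ is independent.

The whole construction succeeds with probability at least $0.8-o(1)$. By \eqref{eq:wmax} and \eqref{eq:step}, each image chosen by the process has conditional probability at most
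\[
16\,\Gamma^{2(2d+1)/s}/n\le16(\Delta\log n)^\gamma/n\le\Delta^\gamma(\log n)^2/n.
\]
Given the outcome of the process, $k$ prescribed pairs all lie in the matchings with probability at most $((\log n)^2/n)^k$. So, conditioned on success, $\varphi$ is $(2\Delta^\gamma(\log n)^2/n)$-vertex-spread. This completes the proof of Theorem~\ref{thm:spread}.\qed

\section{Proofs of Theorems~\ref{thm:density}--\ref{thm:sharp} and Corollary~\ref{cor:planar}}\label{sec:appl}

\subsection{Proofs of Theorems~\ref{thm:density} and~\ref{thm:mindeg}}

The graph $B_{\sqrt\eps}$ is one of the hosts in the definition of $p_\eps$, and every biclique factor in the definition of $q_\alpha^*$ is one of the hosts in the definition of $p_\alpha^*$. So the lower bounds follow from Lemma~\ref{lem:compare}(i).

For any placement $f$ of $H$ on a graph $B$, the graph $H-E(H_f)$ is $d$-degenerate and is isomorphic to a spanning subgraph of $B$. The upper bound in Theorem~\ref{thm:density} thus follows from Theorem~\ref{thm:spread}(a) and Lemma~\ref{lem:compare}(ii), after increasing $C$. For Theorem~\ref{thm:mindeg} we may assume that $H$ has an edge. Apply Theorem~\ref{thm:spread}(b) with $\gamma/2$ in place of $\gamma$, and then Lemma~\ref{lem:compare}(ii) with $\Lambda=\Delta(H)^{\gamma/2}(\log n)^3$.\qed

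\subsection{Proof of Theorem~\ref{thm:class}}

Put $\Delta=n^\beta$ and $D=n^{1/(k+1)}$. Then $D=o(\Delta)$ and $\Delta^k=o(n)$. Let $H$ be an $n$-vertex graph of maximum degree at most $\Delta$, ordered so that each vertex has at most $d$ earlier neighbors. We call these its \emph{parents}. A \emph{family} is the set of all vertices whose parents form a given $d$-set.

\begin{lemma}\label{lem:place}
Fix $\delta>0$, and let $B$ be an $n$-vertex biclique factor of minimum degree at least $\delta n$. There is a placement $f$ of $H$ on $B$ such that each family has only $O(D)$ members which keep all their $d$ parents in $H_f$.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_r$ be the classes of $B$, so that $r\le1/\delta$. The two classes of a component are \emph{partners}. We must assign exactly $|C_i|$ vertices to each $C_i$. Call a member of a family \emph{served} if one of its parents is assigned to the partner of its class. We need all but $O(D)$ members of each family to be served.

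\medskip\noindent\textbf{A forest of small trees.} For each family, name two distinct parents \emph{first} and \emph{second}. We define ranks, going backwards through the order. The members of rank $h$ of a family form a \emph{brood of rank $h$} if there are more than $D$ of them. A vertex has rank $0$ if it is the first parent of no brood. Otherwise its rank is one more than the largest rank of a brood of which it is the first parent.

Let $T$ be the rooted forest on $V(H)$ in which each member of a brood hangs below its first parent. The subtree below a vertex of rank $h$ has height $h$ and at most $2\Delta^h$ vertices. If $h\ge1$, then more than $D^h$ of them lie on its deepest level. Since $D^{k+1}=n$, all ranks are at most $k$. For $1\le h\le k$ we have $\Delta^{h-1}=o(D^h)$, because $(h-1)/k<h/(k+1)$. So the deepest level contains all but an $o(1)$ fraction of each such subtree.

Call a brood of rank $k-1$ a \emph{top brood}. The subtrees below the members of top broods are disjoint, so there are at most $n/D^k=D$ top broods. Let $R$ be the set of their first and second parents. Then $|R|\le2D$, and $R$ contains all vertices of rank $k$. Delete from $T$ the edge above each vertex of $R$, if there is one, and the edge above each member of a top brood. Every resulting component has height at most $k-1$, and hence at most $\sigma:=2\Delta^{k-1}$ vertices.

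Call a component a \emph{piece} if its root is not in $R$ and it is the whole subtree of $T$ below its root. Every other component has its root in $R$ or has lost a child belonging to $R$. So the other components cover at most $4D\sigma=o(n)$ vertices.

Once the root of a component has a class, we assign its levels alternately to that class and its partner. This serves every vertex other than the root. We will also serve all members of top broods that are not in $R$. An unserved member of a family then lies in $R$ or in no brood, so each family has at most $(k+3)D$ unserved members.

\medskip\noindent\textbf{Approximate class sizes.} The \emph{position} of a piece is the class that receives its deepest level. We give each piece an ordered pair of \emph{options} for its position. If its root lies in a top brood, these are the positions in which the root is served by its first and by its second parent. All such pieces have height $k-1$, so each option is the image of the class of a vertex of $R$ under one fixed permutation of the classes. Assign the vertices of $R$ independently at random, so that each option equals $C_i$ with probability $\pi_i=|C_i|/n$. For all other pieces, draw both options independently from the same distribution.

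The two options of a piece are independent. The options of two pieces are independent unless their roots share a parent, so each piece depends on pieces of total size $O(\Delta\sigma)=o(n)$. By Chebyshev's inequality we can fix an outcome in which, for all $i,j$, the pieces with options $(C_i,C_j)$ have total size $(\pi_i\pi_j+o(1))n$.

Put every piece in its first option. The components rooted in $R$ are already assigned. Assign each remaining component so that its root is served by its first parent if the root lies in a top brood, and arbitrarily otherwise. If $n_i$ vertices are now assigned to $C_i$, then $E:=\sum_i\big|n_i-|C_i|\big|$ is $o(n)$.

\medskip\noindent\textbf{Exact class sizes.} While $E>2r\sigma$, some class $C_i$ has at least $\sigma$ vertices too many and some class $C_j$ has at least $\sigma$ too few. Take a piece $P$ with options $(C_i,C_j)$ that has not been moved, and move it to its second option. This lowers $E$ by $(2-o(1))|P|\ge|P|$. The moved pieces therefore have total size $o(n)$, and a suitable piece is always available. We end with $E\le2r\sigma$.

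Each class still contains $\Omega(n)$ vertices from deepest levels of pieces. We have not relied on any of these vertices to serve another. Families have at most $\Delta$ members and $\sigma=o(n/\Delta)$. So we can remove the excess of each class by choosing such vertices, no two from one family, and move them to the classes that are too small. This adds at most $r$ unserved members to each family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
\textbf{Upper bound.} Let $B$ and $f$ be as in Lemma~\ref{lem:place}, and let $C'D$ be the bound given there. Choose $q=O(n^{-\kappa})$ with $nq^{d-1}\ge\Delta$ and $nq^d\ge C'D$.

An embedding of a graph $J$ into $H_f$ induces an acyclic orientation of $J$, with edges directed towards parents. Fix one of the at most $2^{e_J}$ orientations and choose the images of the vertices, parents first. A vertex with $j$ parents in $J$ has at most $n$ possible images if $j=0$, at most $\Delta$ if $1\le j<d$, and at most $C'D$ if $j=d$. In each case this is at most $nq^j$. Hence $\inj(J,H_f)\le n^{v_J}(2q)^{e_J}$.

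Thus $q^*_\delta(H)=O(n^{-\kappa})$ for every fixed $\delta$. Since $\gamma$ in Theorem~\ref{thm:mindeg} is arbitrary, $p^*_\alpha(H)\le n^{-\kappa+o(1)}$.

\medskip\noindent\textbf{Lower bound.} Let $G$ be the disjoint union of $4d$ cliques of nearly equal size. Its minimum degree is at least $n/(5d)$, and any $d$ of the cliques cover at most $n/4+d$ vertices. Fix $\eta>0$. For fixed $j$, w.h.p.\ every $j$-set has $O(np^j+\log n)$ common neighbors in $G(n,p)$. We give two constructions, both padded with isolated vertices.

The first adapts an example of Joos and Kim \cite{JK}. Take the complete $b$-ary tree of height $k+1$, where $b=\lfloor(n/2d)^{1/(k+1)}\rfloor$. Replace each node by $d$ vertices and each edge by $K_{d,d}$. The result is $d$-degenerate, with $(1/2+o(1))n$ vertices and maximum degree $d(b+1)\le\Delta$. For $p=n^{-k/((k+1)d)-\eta}$, w.h.p.\ every $d$-set has $o(b)$ common neighbors in $G(n,p)$. Suppose that the graph embeds in $G\cup G(n,p)$, and let $X$ be the union of the cliques that meet the root node. If a node lies inside $X$, then so do all but $o(b)$ of its children. Hence $|X|\ge(1/2-o(1))n$, which is impossible.

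For the second, let $m=\lfloor n/\Delta\rfloor$, and let $S$ be the union of a collection $\mathcal M$ of $m$ disjoint $d$-sets. Take an auxiliary expander of bounded degree on $S$ in which any two sets of at least $m/(16d)$ vertices, not necessarily disjoint, are joined by an edge. Let $\mathcal E$ consist of the $d$-sets that have a common neighbor in the expander. For each set in $\mathcal M$, add $\lfloor\Delta/2\rfloor$ new vertices with that set as their neighborhood. For each set in $\mathcal E$, add $\lfloor c\Delta\rfloor$ new vertices in the same way. For a small constant $c>0$, this gives a $d$-degenerate graph with at most $n$ vertices and maximum degree at most $\Delta$.

For $p=n^{-(1-\beta)/(d-1)-\eta}$, w.h.p.\ every $(d-1)$-set has $o(\Delta)$ common neighbors in $G(n,p)$. Suppose that the graph embeds. For each $Q\in\mathcal M\cup\mathcal E$, all but $o(\Delta)$ of the vertices added for $Q$ lie in a clique containing at least two vertices of $Q$. So no set in $\mathcal E$ meets $d$ cliques. If $d$ cliques each contained at least $m/(16d)$ vertices of $S$, then some vertex would have expander neighbors in all of them, producing such a set. Therefore some $d-1$ cliques contain all but at most $m/4$ vertices of $S$. They contain at least $3m/4$ sets of $\mathcal M$, and hence at least $(3/8-o(1))n$ vertices. This is again impossible.

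As $\eta$ is arbitrary, the two constructions give the lower bound $n^{-\kappa-o(1)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $\ell=\lfloor n^{1/4}\rfloor$. Take a path $P$ on $\ell$ vertices. For each pair $u,v$ of its vertices, add a new path $P_{uv}$ on $\ell$ vertices and join all of them to $u$ and $v$. Add isolated vertices to obtain an $n$-vertex graph $H$. It is $3$-degenerate and has maximum degree $O(\sqrt n)$.

If $B$ contains $K_{\lceil\delta n\rceil,\lceil\delta n\rceil}$, we can place $P$ in one class and all the paths $P_{uv}$ in the other. The residue is a union of disjoint paths, so $\inj(J,H_f)\le n^{v_J-e_J}2^{e_J}$ for all $J$. Hence $q(B,H)\le2/n$.

The host is a variant of the Bollob\'as--Erd\H{o}s graph \cite{BE}. Related examples show the limits of dependent random choice; see \cite{FSsurvey}. Let $k=\lfloor\log n/(20\log\log n)\rfloor$ and $\lambda=e^{-\sqrt k/100}$. By a lemma of Feige and Schechtman \cite{FSch}, the unit sphere in $\mathbb R^k$ can be split into $N\le(O(k))^k\le n^{1/10}$ cells of equal measure and diameter at most $1/k$. Choose one point in each cell, and call two chosen points $x,y$ \emph{close} if $\langle x,y\rangle\ge1/\sqrt k$.

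We use two standard consequences of concentration of measure \cite[Chapter 14]{Mat}. For a unit vector $e$, the cap $\{y:\langle e,y\rangle\ge h\}$ has normalized measure at most $2e^{-kh^2/2}$. Any two sets of measure greater than $2e^{-kh^2/2}$ are at distance at most $2h$. These give the following.
\begin{itemize}
\item[(S1)] If $|x+x'|\le k^{-1/4}$, then at most $\lambda N$ chosen points are close to both $x$ and $x'$. Indeed, every point $y$ in their cells has $\langle x+x',y\rangle\ge1/\sqrt k$, and so lies in one cap with $h=k^{-1/4}$.
\item[(S2)] Any set of more than $\lambda N$ chosen points contains $x,x'$ with $|x+x'|\le k^{-1/4}$. To see this, apply the second fact with $h=k^{-1/4}/5$ to the union of their cells and its antipodal image.
\end{itemize}

Split the $n$ vertices into $2N$ clusters of nearly equal size, a left and a right cluster for each chosen point. Let $G$ be the bipartite graph in which a left and a right cluster are completely joined when their points are close. If a cell meets the cap $\{y:\langle x,y\rangle\ge2/\sqrt k\}$, then its point is close to $x$. The measure of this cap tends to the probability that a standard normal variable exceeds $2$, which is more than $0.022$. So $G$ has minimum degree at least $n/100$.

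Let $p=1/(10\lambda n)$. W.h.p.\ $G(n,p)$ has maximum degree at most $1/\lambda$. Moreover, w.h.p.\ no union of at most $\lambda N$ clusters contains a path of $G(n,p)$ on $j=\lceil n^{1/5}\rceil$ vertices, since this has probability at most
\[
2^{2N}(\lambda n)^jp^{j-1}\le2^{2N}n\,10^{1-j}=o(1).
\]
Assume both properties, and suppose that $H\subseteq G\cup G(n,p)$.

Let $u,v$ be distinct vertices of $P$. All but at most $2/\lambda$ vertices of $P_{uv}$ are common neighbors of $u$ and $v$ in $G$. As $1/\lambda=n^{o(1)}$, these common neighbors include $j$ consecutive vertices of $P_{uv}$. They are independent in $G$, so they form a path of $G(n,p)$, which must meet more than $\lambda N$ clusters. Hence $u$ and $v$ lie on the same side of $G$, and by (S1) their points $x,x'$ satisfy $|x+x'|>k^{-1/4}$.

So all of $P$ lies on one side of $G$, and $P$ is a path of $G(n,p)$. It therefore meets more than $\lambda N$ clusters, which contradicts (S2). Thus $p(G,H)\ge1/(10\lambda n)$, as required.\qed

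\subsection{Proof of Corollary~\ref{cor:planar}}

We adapt the argument with out-balls from \cite{HIWZ} to an orientation that need not be acyclic. We may assume that $\eps<1/4$. The graph $H$ is $\Delta$-degenerate; let $\delta$ be given by Theorem~\ref{thm:density}. Choose an integer $K\ge2$ with $(1+\log K)/K\le\delta/2$. Every subgraph $J$ of $H$ has $e_J<dv_J$, so by Hall's theorem $H$ has an orientation with all out-degrees at most $d$.

For each vertex from which at least $K$ vertices can be reached by directed paths, consider the $K$ nearest of them. There is a set $X$ of at most $\delta n/2$ vertices meeting all these $K$-sets: take each vertex with probability $(\log K)/K$, and add one vertex from each set that is missed. Select one outgoing arc at each vertex of $X$ that has one. The cycles formed by the selected arcs are directed and vertex-disjoint. Discarding one arc from each of them leaves a forest $F$ with at most $\delta n$ non-isolated vertices. So some placement on $B_\delta$ has its residue contained in $H'=H-E(F)$.

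Call a vertex \emph{deficient} if its out-degree in $H'$ is less than $d$. Each vertex of $X$ is deficient or has a deficient out-neighbor in $H$. If fewer than $K$ vertices can be reached from $v$, then they form a set $Z$ which no arc leaves and which spans fewer than $d|Z|$ edges, so one of them is deficient. Hence every vertex has a directed path in $H$ of length at most $K$ to a deficient vertex.

Let $J\subseteq H'$ with $v_J\ge2$, and follow this path from a vertex of $J$. As long as the current vertex has out-degree $d$ in $J$, the next arc belongs to $J$. So we reach a vertex of $J$ of smaller out-degree. Each vertex is reached from at most $\Delta^{K+1}$ vertices, and therefore
\[
e_J\le d(v_J-1)+d-v_J/\Delta^{K+1}.
\]
Adding $d$ times the inequality $e_J\le d(v_J-1)-1$ gives $e_J\le d'(v_J-1)$, where $d'=d-\frac1{(d+1)\Delta^{K+1}}$. If $J$ is connected, it follows that
\[
\inj(J,H')\le n\Delta^{v_J-1}\le n^{v_J}(\Delta n^{-1/d'})^{e_J}.
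\]
Multiplying over components extends this bound to all $J$. So $q(B_\delta,H)\le\Delta n^{-1/d'}$, and Theorem~\ref{thm:density} gives the result for any $\eta<1/d'-1/d$. Planar graphs satisfy the assumption with $d=3$ by Euler's formula.\qed

\section{Concluding Remarks}\label{sec:end}

The error factor in Theorem~\ref{thm:mindeg} is $n^{o(1)}$ when $\Delta(H)=n^{o(1)}$. For polynomial degrees, making it smaller requires a smaller $\delta$. In Theorem~\ref{thm:density} we avoided this by using the sets $T_0$ and $T_1$. These sets may be too small to have a neighbor of every vertex of the host, so they cannot be used directly for a spanning embedding.

\begin{problem}
Does Theorem~\ref{thm:mindeg} hold with an error factor $n^{o(1)}$ and with $\delta$ depending only on $d$ and $\alpha$?
\end{problem}

By Theorem~\ref{thm:sharp}, such a factor cannot be polylogarithmic.

The upper bound in Theorem~\ref{thm:class} holds for every $\alpha>0$. Both lower bounds use a host with more than $d$ components, and we have not determined what happens for larger $\alpha$.

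\begin{problem}
For $d\ge2$ and $\alpha>1/(5d)$, determine the exponent of the largest value of $p^*_\alpha(H)$ over the $n$-vertex $d$-degenerate graphs $H$ with $\Delta(H)\le n^\beta$.
\end{problem}

\end{document}
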